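\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{char}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\title[The width of simple Jordan algebras]{The idempotent-word width of finite-dimensional simple Jordan algebras}
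\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many factors are needed to write the representable elements of a finite-dimensional simple Jordan algebra as left-nested products of idempotents. Over an algebraically closed field $\mathbb F$ of characteristic different from $2$, and apart from the known exception $H_2(\mathbb F)$, the answer depends only on the characteristic and on the degree $n$ of the algebra. Three, four and five factors suffice precisely when $n\le2$, $n\le6$ and $n\le14$, respectively, and $m\ge6$ factors suffice precisely when $n\le15\cdot2^{m-5}$, with two modifications: in characteristic $3$ the bound $14$ becomes $13$, and in characteristic $5$ the coefficient $15$ becomes $14$. In particular, the Albert algebra has width $4$. For full matrix and symplectic Hermitian algebras over any field of characteristic different from $2$, the same formula holds outside intervals of bounded length below these thresholds. For symmetric matrices over quadratically closed fields, the width is $\log_2n+O(1)$.
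\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Erdos~\cite{Erdos}, the singular matrices over a field $\FF$ are products of idempotents. The number of factors is known exactly: Ballantine~\cite{Ballantine} showed that $k$ factors suffice for $A\in M_n(\FF)$ if and only if $\rank(I_n-A)\le k(n-\rank A)$.

Gogi\'c and Toma\v{s}evi\'c~\cite{GT} recently introduced the corresponding problem for a unital Jordan algebra $(\J,\circ)$ over a field of characteristic different from $2$; for products with unrestricted factors, see~\cite{GKT}. An \emph{idempotent word} of length $m$ is a product
\[
(\cdots((e_1\circ e_2)\circ e_3)\circ\cdots)\circ e_m,\qquad e_i^2=e_i\in\J.
\]
The \emph{length} $\ell(x)=\ell_\J(x)$ is the least length of a word with value $x$, and is infinite if there is none. The \emph{width} $w(\J)$ is the supremum of the finite lengths.

Suppose that $\FF$ is algebraically closed and that $\J$ is finite-dimensional and simple of degree $n$. Then $\J$ is $\FF$ if $n=1$, and a spin factor if $n=2$. If $n\ge3$, it is the full matrix algebra $M_n(\FF)^+$, the algebra $H_n(\FF)$ of symmetric matrices, the symplectic Hermitian algebra $H_{2n}(\FF,\mathrm{sp})$, or, for $n=3$, the split Albert algebra $\mathcal A$; see~\cite[Part~I, \S\,2.13]{McCrimmon}. It is proved in~\cite{GT} that, unless $\J\cong H_2(\FF)$, the elements of finite length are $0$, $1$ and the nonscalar elements. The width is computed there for spin factors: it is $4$ for $H_2(\FF)$ and $3$ otherwise. For $n\ge3$, the estimates of~\cite{GT} are
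\begin{gather*}
1+\ceil{\log_2n}\le w(H_{2n}(\FF,\mathrm{sp}))\le w(M_n(\FF)^+)\le4+3\ceil{\log_2n},\\
1+\ceil{\log_2n}\le w(H_n(\FF))\le4n-4,\qquad w(\mathcal A)\le7.
\end{gather*}
They hold over quadratically closed fields, while $w(M_n(\FF)^+)\le2+5\ceil{\log_2n}$ over arbitrary fields. To our knowledge, no better bounds have been obtained. For symmetric matrices they leave even the order of growth open.

Our main theorem gives the exact width in all cases. Put $N_3:=2$, $N_4:=6$, and
\[
N_5:=\begin{cases}14,&\ch\FF\ne3,\\13,&\ch\FF=3,\end{cases}
\qquad
N_m:=\begin{cases}15\cdot2^{m-5},&\ch\FF\ne5,\\14\cdot2^{m-5},&\ch\FF=5,\end{cases}\qquad m\ge6.
\]
Define
\[
W(n):=\min\{m\ge3:n\le N_m\}.
\]

\begin{theorem}\label{thm:main}
Let $\FF$ be algebraically closed with $\ch\FF\ne2$, and let $\J\not\cong H_2(\FF)$ be a finite-dimensional simple Jordan algebra over $\FF$ of degree $n\ge2$. Then
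\[
w(\J)=W(n).
\]
\end{theorem}

Thus $w(\mathcal A)=4$, and in characteristic zero the width increases just after the degrees $2,6,14,30,60,120,240,\ldots$. The departure from the sequence $2^{m-1}-2$ is caused by the rank-one perturbations of $-I_n$.

The proof also determines the length of an individual matrix to within one, as soon as that length is at least four. For $A\in M_n(\FF)$, set
\[
\rho(A):=\min\{\rank(A-\lambda I_n):\lambda\in\FF\setminus\{0,1\}\}.
\]

\begin{theorem}\label{thm:pointwise}
Let $\FF$ be algebraically closed with $\ch\FF\ne2$, let $n\ge3$, and let $\J$ be $M_n(\FF)^+$ or $H_n(\FF)$. Every nonscalar $A\in\J$ satisfies
\[
1+\ceil{\log_2\frac n{\rho(A)}}\le\ell_\J(A)\le\max\left\{4,\ 2+\ceil{\log_2\frac n{\rho(A)}}\right\}.
\]
\end{theorem}

The left inequality is~\cite[Remark~4.5]{GT}. Theorem~\ref{thm:main} cannot hold verbatim over all fields, since $w(M_2(\FF)^+)=5$ when $\FF$ is not quadratically closed~\cite[Proposition~4.1]{GT}. Nevertheless, much of it survives.

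\begin{theorem}\label{thm:fields}
There is an absolute constant $c$ such that the following hold for every field $\FF$ with $\ch\FF\ne2$ and every $n\ge16$.
\begin{enumerate}
\item $W(n)\le w(H_{2n}(\FF,\mathrm{sp}))\le w(M_n(\FF)^+)\le\min\{W(n+c),\ 11+\ceil{\log_2n}\}$.
\item If $\FF$ is quadratically closed, then $W(n)\le w(H_n(\FF))\le\log_2n+c$.
\end{enumerate}
\end{theorem}

Both widths in (a) therefore equal $W(n)$ for all but $O(\log x)$ of the integers $n\le x$. Over fields that are not algebraically closed, we do not determine them for the remaining $n$, nor do we determine the exact width in (b).

Our method is to read a word backwards. Removing the last factor can at most double $\rank(A-\lambda I_n)$~\cite[Lemma~4.4]{GT}. We follow not only this rank, but the restriction of $A$ to $\im(A-\lambda I_n)$. When the rank doubles, the new restriction is a linearization, in the sense of~\cite{GLR}, of a quadratic matrix polynomial with one free coefficient. Choosing this coefficient is a problem of the same kind as pole assignment by symmetric feedback~\cite{HRW}, although no result of that theory is needed.

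Section~\ref{sec:prelim} collects the known facts that we use and describes the doubling construction. Section~\ref{sec:matrices} proves lower bounds in full matrix algebras, and Section~\ref{sec:symmetric} proves upper bounds for symmetric matrices, including Theorem~\ref{thm:pointwise}. The proof of Theorem~\ref{thm:main} is finished in Section~\ref{sec:remaining}. Theorem~\ref{thm:fields} is proved in Section~\ref{sec:fields}.

\section{Preliminaries}\label{sec:prelim}

All fields have characteristic different from $2$, and matrices carry the product $X\circ Y=(XY+YX)/2$. Scalars are identified with scalar matrices. We write $A^\top$ for the transpose, $\chi_A$ for the characteristic polynomial, $\nul A$ for $\dim\ker A$, and $\sim$ for similarity. The companion matrix of a monic polynomial $f$ is $C_f$, and $J_k(a)$ is a Jordan block. A property is \emph{generic} if it holds on a nonempty Zariski-open set.

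\subsection{Known results}
A word can be lengthened by appending units. Consequently, the length of a block diagonal matrix is at most the largest length of its blocks. The only scalars of finite length are $0$ and $1$. We use these facts~\cite[Lemmas~2.2 and~2.3]{GT} without comment. The next statement combines Lemmas~2.4, 5.1 and~5.3, Corollary~3.3, and Propositions~4.1 and~4.3 of~\cite{GT}.

\begin{proposition}\label{prop:known}
In the assertions about symmetric matrices, let $\FF$ be quadratically closed and take lengths in the symmetric matrix algebras.
\begin{enumerate}
\item A nonscalar diagonal element of $H_2(\FF)$ has length at most $3$. A nonscalar $A\in H_2(\FF)$ with $A^2\ne0$ has length at most $4$.
\item If $0\ne N\in H_2(\FF)$ and $N^2=0$, then $\ell(N\oplus[b])\le3$ for all $b\in\FF$, and $\ell(N\oplus[1])\le2$.
\item If $n\ge3$ and $A\in H_n(\FF)$ is nonscalar, then some vector $v$ satisfies $v^\top Av=0\ne v^\top v$.
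\item A cyclic matrix of order $n\ge2$ has length at most $7$ in $M_n(\FF)^+$.
\item If $X$ has order $r\ge1$ and $\Delta$ is diagonal of order $s$, then $\ell(X\oplus\Delta)\le\ell(X)+5\ceil{\log_2(1+s/r)}$, both for full and for symmetric matrices.
\end{enumerate}
\end{proposition}

The algebra $H_{2n}(\FF,\mathrm{sp})$ consists of the operators that are self-adjoint for the standard symplectic form. It contains $M_n(\FF)^+$ by means of $\Phi(A):=A\oplus A^\top$, and each of its elements is symplectically similar to some $\Phi(A)$~\cite[Theorem~3]{Waterhouse}. Each element of $\mathcal A$ lies in a unital subalgebra isomorphic to $M_3(\FF)^+$~\cite[Theorem~IX.11]{Jacobson}. Hence, for $n\ge2$,
\begin{equation}\label{eq:compare}
w(H_{2n}(\FF,\mathrm{sp}))\le w(M_n(\FF)^+),\qquad w(\mathcal A)\le w(M_3(\FF)^+).
\end{equation}

\subsection{Cores and predecessors}
We call $X$ a \emph{predecessor} of $A$ if $A=X\circ E$ for an idempotent $E$. Then $\ell(A)\le\ell(X)+1$. In a basis in which $E=I\oplus0$, the relation reads
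\begin{equation}\label{eq:pred}
A=\mat{M&B\\C&0},\qquad X=\mat{M&2B\\2C&D},
\end{equation}
and the block $D$ is arbitrary.

From now on, $\lambda$ denotes an element of $\FF\setminus\{0,1\}$. The \emph{core} $\widehat A$ of $A\in M_n(\FF)$ is the restriction of $A$ to $\im(A-\lambda)$. Its order is $r(A):=\rank(A-\lambda)$. Passing to the core shortens each Jordan block with eigenvalue $\lambda$ by one and preserves the other primary components. Thus $n$ and $T=\widehat A$ determine $A$ up to similarity, and we write $A\sim T^{[n]}$. Clearly
\[
T_1^{[n_1]}\oplus T_2^{[n_2]}\sim(T_1\oplus T_2)^{[n_1+n_2]}.
\]
If $A-\lambda=UV$ with rectangular $U,V$, then $AU=U(\lambda+VU)$. Hence $\widehat A$ is a restriction of a quotient of $\lambda+VU$, and
\begin{equation}\label{eq:subquotient}
\nul f(\widehat A)\le\nul f(\lambda+VU),\qquad f\in\FF[t].
\end{equation}
If $U$ has exactly $r(A)$ columns, then $\widehat A\sim\lambda+VU$.

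For $T,D\in M_r(\FF)$, put
\[
\Gamma(T,D):=\mat{\lambda+T&2\\-2\lambda T&D},\qquad
P(t):=(t-D)(t-\lambda-T)+4\lambda T.
\]
Block elimination shows that $t-\Gamma(T,D)$ is equivalent to $I_r\oplus P(t)$ over $\FF[t]$. In particular, $P$ determines $\Gamma(T,D)$ up to similarity, and $\chi_{\Gamma(T,D)}=\det P$.

\begin{lemma}\label{lem:double}
Suppose that $D+3\lambda$ is invertible and $n\ge2r+\nul T$. Then some $A\sim T^{[n]}$ has a predecessor $X\sim\Gamma(T,D)^{[n]}$. If $\FF$ is algebraically closed and $T,D$ are symmetric, then $A$, $X$ and the idempotent can be chosen symmetric. The hypotheses hold whenever $n\ge2r$ and $\lambda$ is not an eigenvalue of $\Gamma(T,D)$.
\end{lemma}

\begin{proof}
There are an injective $(n-r)\times r$ matrix $B$ and a surjective matrix $C$ with $CB=-\lambda T$, where $C=B^\top$ in the symmetric case. Indeed, by equivalence or congruence it suffices to factor a diagonal matrix of zeros and ones. Each $1$ uses one row of $B$. Each $0$ uses two, since it equals $(1\ 0)(0\ 1)^\top$, or $(1\ i)(1\ i)^\top$ with $i^2=-1$. Take $M:=\lambda-BC/\lambda$ in \eqref{eq:pred}. Then
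\[
A-\lambda=\mat{B\\-\lambda}\mat{-C/\lambda&I},\qquad
X-\lambda=\mat{B&0\\0&I}\mat{I&2\\-2\lambda&D-\lambda}\mat{-C/\lambda&0\\0&I}.
\]
The middle factor has determinant $\det(D+3\lambda)\ne0$. Hence $r(A)=r$ and $r(X)=2r$. Moving the left factors to the right gives the asserted cores. The last statement follows from $P(\lambda)=(D+3\lambda)T$.
\end{proof}

On the affine plane of monic quadratics $g=t^2-st+\pi$, define an affine automorphism $\phi$ by
\[
\phi g(t):=g(t+\lambda)-4\lambda t=t^2-(s+2\lambda)t+g(\lambda).
\]
The upper left block of $g(\Gamma(T,D))$ is $\phi g(T)$. Moreover,
\begin{equation}\label{eq:Z}
D=Z+s-\lambda-T\quad\Longrightarrow\quad P(t)=g(t)-\phi g(T)-Z(t-\lambda-T).
\end{equation}
Taking $Z=0$, we obtain
\begin{equation}\label{eq:root}
\phi g(T)=0\quad\Longrightarrow\quad\Gamma(T,s-\lambda-T)\sim C_g^{\oplus r}.
\end{equation}
Set $g_1:=t^2-t$ and $g_{j+1}:=\phi g_j$. Then
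\begin{equation}\label{eq:g}
\begin{aligned}
g_2&=t^2-(1+2\lambda)t+\lambda^2-\lambda,&\qquad g_2(\lambda)&=-2\lambda,\\
g_3&=t^2-(1+4\lambda)t-2\lambda,&g_3(\lambda)&=-3\lambda(1+\lambda),\\
g_4&=t^2-(1+6\lambda)t-3\lambda(1+\lambda),&g_4(\lambda)&=-4\lambda(1+2\lambda).
\end{aligned}
\end{equation}
If $g_3(\lambda)=0$, that is, if $\lambda=-1$ or $\ch\FF=3$, then $3\lambda=-3$, $\lambda\ne-2$, and
\begin{equation}\label{eq:degenerate}
g_3=(t-\lambda)(t+2),\qquad g_4=t(t+5).
\end{equation}

\section{Full matrix algebras}\label{sec:matrices}

In this section $\FF$ is arbitrary, and eigenvalues are taken in its algebraic closure. Words of length two are controlled by the classical identities for a pair of idempotents (see, e.g., \cite{ASS}). Let $\Sigma$ be the finite set consisting of $0$, $1$, $\lambda$ and the roots of $g_2$.

\begin{lemma}\label{lem:two}
Let $E,F\in M_n(\FF)$ be idempotents, and put $A:=E\circ F$ and $S:=E+F-I$.
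\begin{enumerate}
\item Each of $S^2+S-2\lambda$, $S^2-S-2\lambda$ and $g_2(\widehat A)$ has nullity at least $n-r(A)$.
\item If $A$ has an eigenvalue outside $\Sigma$, then $S$ has two distinct eigenvalues that are roots of neither of the coprime polynomials $t^2\pm t-2\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $R:=E-F$, we have $RS=-SR$, $R^2=I-S^2$ and $2A=S^2+S$. Since $\lambda\ne0,1$, the map $R$ is injective on $\ker(A-\lambda)=\ker(S^2+S-2\lambda)$. It maps this space into $\ker(S^2-S-2\lambda)$, on which $A=S+\lambda$ and $g_2(A)=0$. As $g_2(\lambda)\ne0$, we have $\ker g_2(A)\subseteq\im(A-\lambda)$, and (a) follows.

An eigenvalue outside $\Sigma$ equals $(s^2+s)/2$ for an eigenvalue $s\notin\{0,\pm1\}$ of $S$ with $s^2\pm s\ne2\lambda$. Applying $R$ to an eigenvector shows that $-s$ is an eigenvalue too.
\end{proof}

The next lemma refines the inequality $r(X)\le2r(A)$ of~\cite[Lemma~4.4]{GT}.

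\begin{lemma}\label{lem:step}
Let $X$ be a predecessor of $A$, and put $r:=r(A)$ and $\delta:=2r-r(X)$. Then $\delta\ge0$, and the following hold.
\begin{enumerate}
\item If $\delta=0$, then $\widehat X\sim\Gamma(T,D)$, where $T\sim\widehat A$ and $D+3\lambda$ is invertible.
\item $\nul g(\widehat X)\le\nul\phi g(\widehat A)+r+\delta$ for every monic quadratic $g$.
\item $\nul(\widehat X-\lambda)\le\nul A+\delta$, and $\nul(X-\beta)\le r$ for every $\beta\ne\lambda$.
\item If $\ch\FF=5$ and $\lambda=-1$, then $\nul g_3(\widehat X)\le r+2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use \eqref{eq:pred}, with $D$ of order $q$. Choose a rank factorization $M-\lambda+BC/\lambda=B'C'$ with inner dimension $k$. Taking a Schur complement gives $r=q+k$. Since
\[
A-\lambda=\mat{B'&B\\0&-\lambda}\mat{C'&0\\-C/\lambda&I},
\quad\text{we have}\quad
\widehat A\sim T=\mat{T_{11}&T_{12}\\T_{21}&T_{22}}:=\mat{\lambda+C'B'&C'B\\-CB'/\lambda&-CB/\lambda}.
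\]
Similarly,
\[
X-\lambda=\mat{B'&B&0\\0&0&I}H\mat{C'&0\\-C/\lambda&0\\0&I},\qquad
H:=\mat{I&0&0\\0&I&2\\0&-2\lambda&D-\lambda}.
\]
Thus $\delta\ge k+\nul H$, and $\nul H=\nul(D+3\lambda)$. By \eqref{eq:subquotient}, the nullity of any polynomial in $\widehat X$ is at most that of the same polynomial in
\[
Y:=\lambda+HG=\mat{T_{11}&T_{12}&0\\T_{21}&\lambda+T_{22}&2\\-2\lambda T_{21}&-2\lambda T_{22}&D},\qquad
G:=\mat{T_{11}-\lambda&T_{12}&0\\T_{21}&T_{22}&0\\0&0&I}.
\]
If $\delta=0$, then $k=0$, $H$ is invertible and $\widehat X\sim Y$. This proves (a).

The central block of $g(Y)$ and the lower right block of $\phi g(T)$ both equal $T_{21}T_{12}+\phi g(T_{22})$. Hence $\rank\phi g(T)\le\rank g(Y)+2k$. Equivalently, $\nul g(Y)\le\nul\phi g(T)+r+k$, which proves (b).

Next, $\nul(Y-\lambda)\le\nul H+\nul G\le\nul H+k+\nul T\le\delta+\nul A$. The middle row of $Y$ shows that the projection $(x,y,z)\mapsto(x,y)\in\FF^r$ is injective on each eigenspace of $Y$. Since $\nul(X-\beta)=\nul(\widehat X-\beta)$ for $\beta\ne\lambda$, we obtain (c).

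For (d), let $K:=\ker T_{12}\cap\ker T_{22}$. Then $\nul G\le\dim K+k$, so $\nul(Y+1)\le\dim K+\delta$. If $(0,y,z)\in\ker(Y+2)$ with $y\in K$, then $y=-2z$ and $(D+2)z=0$. In the present case $D+2=D+3\lambda$. Hence the projection of $\ker(Y+2)$ meets $0\oplus K$ in a space of dimension at most $\delta$, and $\nul(Y+2)\le r-\dim K+\delta$. Now use $g_3=(t+1)(t+2)$.
\end{proof}

Given a word of length $m$, we denote by $A_j$ the product of its first $j$ factors and put $r_j:=r(A_j)$. Thus $r_1$ is the order of the matrices, and $r_j\le2r_{j+1}$.

\begin{proposition}\label{prop:fifteen}
If $m\ge5$ and $A\in M_n(\FF)$ has length at most $m$, then
\[
n\le15\cdot2^{m-5}\rank(A+I).
\]
If $\ch\FF=5$, the coefficient $15$ can be replaced by $14$.
\end{proposition}

\begin{proof}
Take $\lambda=-1$. Lemmas~\ref{lem:two}(a) and~\ref{lem:step}(b) give
\begin{equation}\label{eq:three}
n\le r_2+\nul g_2(\widehat A_2)\le3r_3+\nul g_3(\widehat A_3).
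\end{equation}
By \eqref{eq:degenerate} and the first part of Lemma~\ref{lem:step}(c),
\begin{equation}\label{eq:four}
n\le2r_3+2r_4+\nul A_4+\nul(A_3+2).
\end{equation}
The second part bounds the last two terms by $r_5$ and $r_4$. Hence $n\le15r_5\le15\cdot2^{m-5}r_m$. In characteristic $5$, put $\delta:=2r_4-r_3$. Then \eqref{eq:three} and Lemma~\ref{lem:step}(d) give $n\le3(2r_4-\delta)+r_4+2\delta\le7r_4\le14r_5$.
\end{proof}

\section{Symmetric matrices}\label{sec:symmetric}

In this section $\FF$ is algebraically closed. Every matrix is then similar to a symmetric one, because a Jordan block is self-adjoint for the antidiagonal form, and this form has an orthonormal basis. Furthermore, similar symmetric matrices are orthogonally similar. Indeed, if $A$ and $SAS^{-1}$ are symmetric, then $S^\top S$ commutes with $A$. It has a square root $R$ that is a polynomial in $S^\top S$, and $SR^{-1}$ is the required orthogonal matrix.

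These classical facts allow the following convention: \emph{in this section, $\ell(A)$ is the length in $H_n(\FF)$ of any symmetric matrix similar to $A$.} It is an upper bound for the length of $A$ in $M_n(\FF)^+$.

\subsection{Cyclic blocks}
Let $\Pi$ be the parabola formed by the quadratics $q_s:=t^2-st+s(s-1)/4$, $s\in\FF$. The discriminant of $q_s$ is $s$.

\begin{lemma}\label{lem:short}
The matrices $C_{q_s}$ with $s\ne0$, $J_3(0)$ and $J_2(0)\oplus J_2(0)$ have length at most two.
\end{lemma}

\begin{proof}
For unit vectors $u,v\in\FF^2$ with $(u^\top v)^2=s$, the product $uu^\top\circ vv^\top$ has characteristic polynomial $q_s$. Next, let $u\in\FF^3$ be a unit vector, let $z\ne0$ be isotropic and orthogonal to $u$, and put $v:=u+z$. Then $uu^\top\circ(I-vv^\top)=-(uz^\top+zu^\top)/2$ is nilpotent of rank two. Finally, if $0\ne N\in H_2(\FF)$ and $N^2=0$, then
\[
\mat{I&N\\N&0}\circ\mat{0&0\\0&I}=\frac12\mat{0&N\\N&0}
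\]
is a product of two idempotents which has rank two and square zero.
\end{proof}

\begin{lemma}\label{lem:border}
Let $f,h$ be monic of degrees $k$ and $k-1$, with $\deg(th-f)\le k-2$. There is $A\in H_k(\FF)$ with $\chi_A=f$ which, for every $d\in\FF$, has a predecessor in $H_k(\FF)$ with characteristic polynomial $4f-(3t+d)h$. If $f$ and $h$ are coprime, then $A$ is cyclic.
\end{lemma}

\begin{proof}
Write $(th-f)/h=u/v$ in lowest terms, with $v$ monic. On $\FF[t]/(v)$, the coefficient of $t^{-1}$ in the expansion of $xyu/v$ at infinity is a nondegenerate symmetric form in $x,y$, and multiplication by $t$ is self-adjoint. In an orthonormal basis, this operator and the element $1$ give a symmetric matrix $M$ and a column $B$ with $B^\top(t-M)^{-1}B=u/v$. Enlarge $M$ by a symmetric block with characteristic polynomial $h/v$, and enlarge $B$ by zeros. The matrices \eqref{eq:pred}, with $C=B^\top$ and $D=[d]$, have characteristic polynomials $f$ and $(t-d)h-4(th-f)$. The last assertion holds because $h$ is a minor of $t-A$ of order $k-1$.
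\end{proof}

\begin{lemma}\label{lem:triple}
A matrix of order three with distinct eigenvalues and trace different from $-1/2$ has length at most three.
\end{lemma}

\begin{proof}
Let $f=t^3-\tau t^2+\sigma t-\eta$ be its characteristic polynomial. If $\eta=0$, apply Proposition~\ref{prop:known}(a). Otherwise, choose a nonzero solution $d$ of
\[
d\left((d-\tau)^2-d-\tau-16\sigma\right)=48\eta.
\]
One exists because the coefficient of $d^2$ is $-2\tau-1\ne0$. For $h:=t^2-\tau t-4\eta/d$ and $s:=\tau+d$, we find $4f-(3t+d)h=tq_s$. Let $A$ and its predecessor $X$ be given by Lemma~\ref{lem:border}; then $A$ is similar to our matrix. If $s\ne0,1$, then $X\sim[0]\oplus C_{q_s}$. If $s\in\{0,1\}$, the inequality $3=\rank A\le2\rank X$ forces $X\sim J_3(0)$ or $X\sim J_2(0)\oplus[1]$. In each case $\ell(X)\le2$, by Lemma~\ref{lem:short} or Proposition~\ref{prop:known}(b).
\end{proof}

\begin{proposition}\label{prop:cyclic}
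Let $f$ be monic of degree $k\ge3$, and let $0\le s\le k$. Then $C_f\oplus\lambda I_s$ and $C_f\oplus J_2(0)$ have length at most four.
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:border} the constant term of $h$ is free, so we can take $h$ coprime to $f$. The eigenvalues of the predecessor $X$ are the solutions of $4f/h-3t=d$. This rational function has a simple pole at infinity, and hence a nonzero derivative. For generic $d$, the eigenvalues $b_1,\ldots,b_k$ of $X$ are therefore distinct and different from $\lambda$, and their sum is not $-1/2$.

It suffices to split $X\oplus\lambda I_s$ and $X\oplus J_2(0)$ into blocks of length at most three. If $k+s$ is even, pair each copy of $\lambda$ with some $b_i$, and pair the remaining $b_i$ with each other. If $k+s$ is odd, first remove a triple covered by Lemma~\ref{lem:triple}. For $s\ge1$, one of $(\lambda,b_1,b_2)$ and $(\lambda,b_1,b_3)$ will do. For $s=0$, take all eigenvalues if $k=3$, and one of $(b_1,b_2,b_3)$ and $(b_1,b_2,b_4)$ otherwise. For $X\oplus J_2(0)$, remove a triple if $k$ is even, join one $b_i$ to $J_2(0)$, and pair the rest.
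\end{proof}

\subsection{Cores of order two}
Call a monic quadratic \emph{regular} if its roots are distinct and nonzero. For $j\ge2$, define sets of integers $\mathcal R_j\subseteq\mathcal G_j\subseteq\mathcal S_j$ as follows:
\begin{itemize}
\item $n\in\mathcal R_j$ if $n\ge4$ and $\ell(C_p^{[n]})\le j$ for all but finitely many regular $p$;
\item $n\in\mathcal G_j$ if $\ell(C_p^{[n]})\le j$ for generic $p$;
\item $n\in\mathcal S_j$ if there is a monic quadratic $g$ with $g(\lambda)\ne0$ such that $\ell(T^{[n]})\le j$ whenever $\chi_T=g$.
\end{itemize}
For instance, $2\in\mathcal S_2$ and $2\in\mathcal G_3$.

Matrices annihilated by $g_1$ are idempotent, and $g_1(\lambda)g_2(\lambda)\ne0$. Hence Lemma~\ref{lem:double} and \eqref{eq:root} show that, for $T$ of order $r$ and $j=2,3$,
\begin{equation}\label{eq:good}
g_j(T)=0\quad\Longrightarrow\quad\ell\bigl(T^{[2^{j-1}r]}\bigr)\le j.
\end{equation}
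They give the same implication for $j=4$, provided that $1+6\lambda-T$ is invertible. This is automatic when $g_4(0)=g_3(\lambda)\ne0$. In particular,
\begin{equation}\label{eq:powers}
4\in\mathcal S_2,\qquad 8\in\mathcal S_3\ \text{ if }g_3(\lambda)\ne0,\qquad16\in\mathcal S_4\ \text{ if }g_3(\lambda)g_4(\lambda)\ne0.
\end{equation}

\begin{lemma}\label{lem:special}
Let $j\in\{2,3,4\}$, with $\ch\FF\ne5$ if $j=4$. There are $\mu_j,\beta_j\in\FF\setminus\{\lambda\}$ such that
\[
g_j(\mu_j)=0\ne g_j(\beta_j),\qquad\ell\bigl([\mu_j]^{[2^{j-1}]}\bigr)\le j,\qquad\ell\bigl([\beta_j]^{[2^{j-1}-1]}\bigr)\le j,
\]
and $\mu_4=0$ if $g_3(\lambda)=0$. In particular, $h_j:=(t-\mu_j)(t-\beta_j)$ shows that $2^j-1\in\mathcal S_j$.
\end{lemma}

\begin{proof}
Since $\phi(t^2)=(t-\lambda)^2$, the polynomial $\phi g$ has a root different from $\lambda$ whenever $g\ne t^2$. None of $g_1,g_2,g_3$ equals $t^2$, so we can choose a root $\mu_j\ne\lambda$ of $g_j$. If $g_3(\lambda)=0$, choose $\mu_4:=0$; then $1+6\lambda-\mu_4=-5\ne0$. In all cases \eqref{eq:good} applies to $[\mu_j]$.

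Put $\beta_2:=0$. Given $\beta_j$, let $\beta_{j+1}\ne\lambda$ be a root of $\phi h_j$. It is nonzero because $h_j(\lambda)\ne0$, and Lemma~\ref{lem:double} with \eqref{eq:root} gives the length bound. If $g_{j+1}(\beta_{j+1})=0$, then $g_j$ and $h_j$ both take the nonzero value $4\lambda\beta_{j+1}$ at $\lambda+\beta_{j+1}$, and both vanish at $\mu_j$. They are then equal, contrary to $g_j(\beta_j)\ne0$.
\end{proof}

For $j=3,4$ as in Lemma~\ref{lem:special}, put $c_j:=\mu_j-\lambda\ne0$ and
\begin{equation}\label{eq:psi}
\psi_j(b):=b-3\lambda-\frac{4\lambda c_j}{b-c_j}=\lambda+\frac{b(b-c_j-4\lambda)}{b-c_j}.
\end{equation}
If $T-c_j$ is invertible, the choice $D:=\mu_j+\psi_j(T)-\lambda-T$ gives
\begin{equation}\label{eq:split}
P(t)=(t-\mu_j)(t-\psi_j(T)),\qquad D+3\lambda=c_j(T-c_j-4\lambda)(T-c_j)^{-1}.
\end{equation}
Call $b$ \emph{$j$-admissible} if $b\notin\{c_j,c_j+4\lambda\}$ and $\psi_j(b)\ne\mu_j$. This excludes finitely many values. If $T$ has order $r$ and all its eigenvalues are $j$-admissible, then $\Gamma(T,D)\sim\mu_jI_r\oplus\psi_j(T)$, and therefore
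\begin{equation}\label{eq:transfer}
\ell\bigl(\psi_j(T)^{[n]}\bigr)\le j\quad\Longrightarrow\quad\ell\bigl(T^{[n+2^{j-1}r]}\bigr)\le j+1.
\end{equation}
In particular, $n\in\mathcal G_j$ implies $n+2^j\in\mathcal G_{j+1}$.

So far $D$ has commuted with $T$. The sharp bounds require the following more flexible choice.

\begin{lemma}\label{lem:mix}
Let $g$ be a monic quadratic with $g(\lambda)\ne0$. Let $\Omega$ be a nonempty open set of monic quadratics, or a cofinite subset of $\Pi$. For all but finitely many regular $p=(t-b_1)(t-b_2)$, the following holds. Suppose that $T\in H_r(\FF)$ has eigenvectors $w_1,w_2$ for $b_1,b_2$, and that
\[
\phi g(T)=\gamma_1w_1w_1^\top+\gamma_2w_2w_2^\top,\qquad\gamma_1,\gamma_2\in\FF.
\]
Then there is $D\in H_r(\FF)$ such that $\Gamma(T,D)\sim T'\oplus C_q$, where $q\in\Omega$, $q(\lambda)\ne0$, $\chi_{T'}=g^{r-1}$ and $g(T')=0$.
\end{lemma}

\begin{proof}
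Shrinking $\Omega$, we may assume that its members have distinct roots and are coprime to $(t-\lambda)g$. Put $a_i:=\lambda+b_i$ and $\varepsilon_i:=w_i^\top w_i$. Since $w_1^\top w_2=0$, we have $G_i:=\phi g(b_i)=\gamma_i\varepsilon_i$.

Fix $\xi\in\FF$, and choose $l_i=z_i(t-a_i)+\gamma_i$ so that $l_1(a_2)=\xi\gamma_1g(a_2)$ and $l_2(a_1)=\xi\gamma_2g(a_1)$. Then $l_1l_2-\xi\gamma_1\gamma_2g$ vanishes at $a_1$ and $a_2$, so it equals $e^2(t-a_1)(t-a_2)$ for some $e\in\FF$. Let $U$ have columns $w_1,w_2$, and apply \eqref{eq:Z} with
\[
Z:=U\mat{z_1&e\\e&z_2}U^\top.
\]
This gives a symmetric $D$ for which
\[
P=gI_r-ULU^\top,\qquad L:=\mat{l_1&e(t-a_2)\\e(t-a_1)&l_2},\qquad\det L=\xi\gamma_1\gamma_2g.
\]
Consequently,
\[
\det P=g^{r-2}\det\bigl(gI_2-L\diag(\varepsilon_1,\varepsilon_2)\bigr)=g^{r-1}q,\qquad q:=g-\varepsilon_1l_1-\varepsilon_2l_2+\xi G_1G_2.
\]
Modulo $g$, the matrix $P$ is equivalent to $L\oplus0_{r-2}$. Since $g\mid\det L$, the Smith form of $L$ shows that the cokernel of $P$ over $\FF[t]/(g)$ has $\FF$-dimension at least $2r-2$. This dimension is $\nul g(\Gamma(T,D))$. Hence the required decomposition exists as soon as $q\in\Omega$.

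Now $q(a_1)=(g(a_1)-G_1)(1-\xi G_2)=4\lambda b_1(1-\xi G_2)$, so $\phi q(b_1)=-4\lambda\xi b_1G_2$. Likewise $\phi q(b_2)=-4\lambda\xi b_2G_1$. Writing $p=t^2+xt+\pi$ and $\phi g=t^2+x_0t+\pi_0$, we deduce
\[
\phi q=p-4\lambda\xi\bigl((\pi_0-\pi)t+\pi(x_0-x)\bigr).
\]
If $p\ne\phi g$, then $\phi q$ runs through a line $\mathcal L_p$ containing $p$ as $\xi$ varies.

Only finitely many lines miss $\phi(\Omega)$. This is clear if $\Omega$ is open. In the other case every line meets the parabola, so such a line is a secant through two omitted points, a tangent at an omitted point, or a parallel to the axis through an omitted point.

It remains to show that a given line equals $\mathcal L_p$ for only finitely many regular $p$. If $x$ is constant on the line, then $\pi=\pi_0$, which determines $p$. Otherwise the line is $\pi=\alpha x+\beta$, with $(\alpha,\beta)\ne(0,0)$ since $p$ is regular. Comparing directions gives
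\[
(\alpha x+\beta)(x_0-x)=\alpha(\pi_0-\alpha x-\beta).
\]
The left side has greater degree in $x$ than the right side, so there are finitely many solutions.
\end{proof}

Put $N_5':=13$, $N_6':=\min\{29,N_6\}$, and $N_m':=N_m$ for $m=4$ and $m\ge7$.

\begin{proposition}\label{prop:range}
For $m\ge4$, the set $\mathcal R_{m-1}$ contains all integers from $4$ to $N_m'$.
\end{proposition}

\begin{proof}
For $r=2$, the hypothesis on $\phi g(T)$ in Lemma~\ref{lem:mix} always holds. Together with Lemma~\ref{lem:double}, that lemma therefore yields
\begin{equation}\label{eq:sum}
\mathcal S_j+\mathcal G_j\subseteq\mathcal R_{j+1},\qquad\mathcal S_2+2\subseteq\mathcal R_3,
\end{equation}
where the second inclusion uses Lemma~\ref{lem:short}. Since $2,3,4\in\mathcal S_2$, we get $4,5,6\in\mathcal R_3$. Since $2\in\mathcal G_3$ and $7\in\mathcal S_3$, it follows that $4,\ldots,13\in\mathcal R_4$. By \eqref{eq:transfer}, $14\in\mathcal G_4$, and hence $4,\ldots,28\in\mathcal R_5$. If $\ch\FF\ne5$, then $15\in\mathcal S_4$ gives $29\in\mathcal R_5$, and \eqref{eq:transfer} gives $30\in\mathcal G_5$. Thus $4,\ldots,N_6\in\mathcal G_5$ in every characteristic, and each further application of \eqref{eq:sum} doubles the upper endpoint.
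\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:core}
Let $T$ be cyclic of order $r$, let $m\ge4$, and suppose that $r+1\le n\le N_m'r$. Then $\ell(T^{[n]})\le m$.
\end{proposition}

\begin{proof}
We have $T^{[n]}\sim C_f\oplus\lambda I_{n-r-1}$ with $f=(t-\lambda)\chi_T$. If $r\ge2$ and $n\le2r+1$, apply Proposition~\ref{prop:cyclic}. If $n=2$, apply Proposition~\ref{prop:known}(a). Let $T=[a]$ and $n=3$. For $a\ne0$ and generic $d$, the predecessor $\Gamma([a],[d])\oplus[\lambda]$ satisfies Lemma~\ref{lem:triple}. For $a=0$, the matrix $\diag(0,\lambda,\lambda)$ has the predecessor $\diag(\beta_3,\lambda,\lambda)$, of length at most three.

We may now assume that $n\ge2r+2$ and that $T$ is symmetric. Choose a finite set $\mathcal E$ containing $0$, $\lambda$, the eigenvalues of $\lambda+T$, and the roots of all the exceptional regular quadratics in Proposition~\ref{prop:range} for this $m$. We claim that, for generic $D\in H_r(\FF)$, the roots of $\det P$ are simple and lie outside $\mathcal E\setminus\{\lambda\}$.

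For $D=dI$ and $z\in\mathcal E$, the number $\det P(z)$ is the product of the numbers $(z-d)(z-\lambda-a)+4\lambda a$ over the eigenvalues $a$ of $T$. It vanishes identically in $d$ only if $z=\lambda$ and $T$ is singular. In that case put $Y:=D+3\lambda$, so that $P(\lambda+x)=YT+x(4\lambda-Y-T)+x^2$. The coefficient of $x$ in its determinant is
\[
4\lambda\tr(\adj T\adj Y)-\det Y\,\tr\adj T.
\]
Since $T$ is cyclic, $\adj T$ is a nonzero symmetric matrix, so the first term is a nonzero polynomial in the symmetric matrix $Y$. The two terms are homogeneous of different degrees. Hence $\lambda$ is generically a simple root.

For $z\notin\mathcal E$, write $P(z)=(F(z)-D)(z-\lambda-T)$, where $F(z):=z+4\lambda T(z-\lambda-T)^{-1}$ is symmetric. If $z$ is a multiple root, there is $u\ne0$ such that
\[
Du=F(z)u,\qquad u^\top F'(z)u=0.
\]
This is clear if $F(z)-D$ has nullity at least two. If its kernel is a line $\FF u$, its adjugate is a nonzero multiple of $uu^\top$, and we differentiate the determinant. Since $F'(\infty)=I$, the second equation confines $(z,[u])$ to a set of dimension at most $r-1$. For each such pair, the first equation imposes $r$ independent affine conditions on $D$. The matrices $D$ obtained in this way thus lie in a proper closed subset, and the claim follows.

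Choose such a $D$ with $D+3\lambda$ invertible. Pairing the eigenvalues gives $\Gamma(T,D)\sim C_{p_1}\oplus\cdots\oplus C_{p_r}$, where the $p_i$ are regular and not exceptional, and only $p_1$ may vanish at $\lambda$. Since $N_m'\ge6$, we can write $n=n_1+\cdots+n_r$ with $n_i\in\{2\}\cup\{4,\ldots,N_m'\}$ and $n_1\ge4$. Each $C_{p_i}^{[n_i]}$ has length at most $m-1$, and Lemma~\ref{lem:double} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $A$ be nonscalar of order $n\ge3$, and let $m\ge4$. If $n\le N_m'\rho(A)$, then $\ell(A)\le m$.
\end{theorem}

\begin{proof}
Suppose first that $t-\lambda$ is an invariant factor of $A$ for some $\lambda\ne0,1$. The nonlinear invariant factors then have the form $(t-\lambda)f_i$. With $r_i:=\deg f_i$, we have $\sum(r_i+1)\le n\le N_m'\sum r_i$. Distributing the scalar blocks gives $A\sim\bigoplus C_{f_i}^{[n_i]}$ with $r_i+1\le n_i\le N_m'r_i$, and Proposition~\ref{prop:core} applies.

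Otherwise, every block of the rational canonical form except $J_2(0)$ has length at most four, by Propositions~\ref{prop:known}(a) and~\ref{prop:cyclic}. Two copies of $J_2(0)$ together have length at most two. Three copies therefore have a predecessor $E\oplus J_2(0)$ with $E$ idempotent, and have length at most four by Proposition~\ref{prop:known}(b). There remains the case of exactly one copy. By divisibility, every other block is then $[0]$ or has order at least three. Join $J_2(0)$ to one of them, and use Proposition~\ref{prop:known}(b) or~\ref{prop:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
The lower bound follows from $r_j\le2r_{j+1}$. The upper bound follows from Theorem~\ref{thm:upper}, since $N_m'\ge2^{m-2}$.
\end{proof}

The only orders lost in replacing $N_m$ by $N_m'$ are $14$ and $30$. We now recover them.

\begin{proposition}\label{prop:width}
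If $3\le n\le N_m$, then $w(H_n(\FF))\le m$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:upper}, we need only consider $A=[a]^{[n]}$, where either $(n,m)=(14,5)$ and $\ch\FF\ne3$, or $(n,m)=(30,6)$ and $\ch\FF\ne5$. By Lemma~\ref{lem:double}, it suffices to find $d\ne-3\lambda$ such that
\[
\ell(C_{p_d}^{[n]})\le m-1,\qquad p_d:=(t-d)(t-\lambda-a)+4\lambda a.
\]
As $p_d$ is regular for generic $d$, we are done if $n\in\mathcal R_{m-1}$. By \eqref{eq:powers} and \eqref{eq:sum}, we have $14\in\mathcal R_4$ if $g_3(\lambda)\ne0$, and $30\in\mathcal R_5$ if $g_3(\lambda)g_4(\lambda)\ne0$. This leaves the three cases below.

If $a=0$, the roots of $p_d$ are $\lambda$ and $d$. If $a\ne0$, they can be taken to be a generic $b$ and
\[
\iota(b):=\lambda+a+\frac{4\lambda a}{b-\lambda-a}.
\]
Comparing poles and residues in \eqref{eq:psi}, we see that the identity $\psi_j(\iota(b))=\psi_j(b)$ forces $c_j=\lambda+a=-a$. Hence
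\begin{equation}\label{eq:distinct}
2\mu_j\ne3\lambda\quad\Longrightarrow\quad\psi_j(\iota(b))\ne\psi_j(b)\ \text{ for generic }b.
\end{equation}

\emph{Case 1: $n=14$ and $\lambda=-1$.} Here $\mu_3=-2$. If $a\ne0$, use \eqref{eq:distinct}, \eqref{eq:transfer} and $6\in\mathcal R_3$. If $a=0$, take $d=0$, so that $C_{p_d}\sim T:=\diag(-1,0)$. For $D:=\left[\begin{smallmatrix}x&y\\y&-2\end{smallmatrix}\right]$, we compute
\[
\det P=g_3q,\qquad q:=(t-x)(t+2)+4-y^2.
\]
For generic $x,y$, the quadratic $q$ is generic and $D+3\lambda$ is invertible. Thus $T^{[14]}$ has the predecessor $C_{g_3}^{[8]}\oplus C_q^{[6]}$, which has length at most three by \eqref{eq:good} and $6\in\mathcal R_3$.

\emph{Case 2: $n=30$ and $g_3(\lambda)\ne0=g_4(\lambda)$.} Here $\lambda=-1/2$, $\mu_4=-3/2$, $\ch\FF\ne3,5$ and $14\in\mathcal R_4$. If $a\ne0$, use \eqref{eq:distinct} and \eqref{eq:transfer}. If $a=0$, note that $\lambda$ is $4$-admissible and $\psi_4(\lambda)=-3\ne0$. So \eqref{eq:transfer} applies for generic $d$.

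\emph{Case 3: $n=30$ and $g_3(\lambda)=0$.} Here $\mu_3=-2$, $\mu_4=0$, and
\[
\psi_3(b)=\lambda+\frac{b(b+5)}{b+\lambda+2},\qquad\psi_4(b)=\frac{(b-\lambda)^2}{b+\lambda}.
\]
Put $\theta(b):=\psi_3(\psi_4(b))$.

Suppose that $a\ne0$. Two applications of \eqref{eq:transfer} reduce the claim to $6\in\mathcal R_3$, unless $\theta(\iota(b))=\theta(b)$ identically. Assume this identity. The zeros of $\psi_3-\lambda$ are simple, so the multiple zeros of $\theta-\lambda$ are among the critical points $\lambda,-3\lambda$ of $\psi_4$, and $\lambda$ is one of them. Hence $\iota(\lambda)=a-3\lambda\in\{\lambda,-3\lambda\}$, which gives $a=4\lambda$. Then $\iota(\infty)=5\lambda$ is a pole of $\theta$. If $\ch\FF\ne3$, then $\lambda=-1$, and this says that $\psi_4(-5)=-8/3$ equals $-1$, contrary to $\ch\FF\ne5$. Thus $\ch\FF=3$ and $a=\lambda$. In this situation take $p:=\phi h_4$, where $h_4=t(t-\beta_4)$. We have $p(2\lambda)=4\lambda^2$ and $p(\lambda)=-2\lambda\beta_4\ne0$, so $p=p_d$ with $d\ne-3\lambda$. By \eqref{eq:root}, the matrix $C_p^{[30]}$ has the predecessor $C_{h_4}^{[15]}\oplus C_{h_4}^{[15]}$, of length at most four.

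Finally, let $a=0$ and take $d$ generic. By \eqref{eq:split}, the matrix $\diag(\lambda,d)^{[30]}$ has the predecessor
\[
[0]^{[8]}\oplus\bigl(J_2(0)\oplus[\psi_4(d)]\bigr)^{[22]}.
\]
The first summand has length at most four. Since $0$ is $3$-admissible and $\psi_3(J_2(0))\sim J_2(\lambda)$, by \eqref{eq:transfer} it suffices to show that $\ell(T^{[10]})\le3$ for $T\sim J_2(\lambda)\oplus[\theta(d)]$. We may take
\[
T=\lambda+w_1w_1^\top+(\theta(d)-\lambda)w_2w_2^\top,
\]
where $w_2\in\FF^3$ is a unit vector and $w_1\ne0$ is isotropic and orthogonal to $w_2$. As $g_3(\lambda)=0$, the matrix $g_3(T)$ is a combination of $w_1w_1^\top$ and $w_2w_2^\top$. Lemma~\ref{lem:mix}, with $g=g_2$ and $\Omega=\Pi\setminus\{t^2\}$, gives a predecessor $(T')^{[8]}\oplus C_q$ of $T^{[10]}$, where $T'$ has order four and $g_2(T')=0$. It has length at most two by \eqref{eq:good} and Lemma~\ref{lem:short}.
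\end{proof}

\section{The remaining simple algebras}\label{sec:remaining}

The field $\FF$ is still algebraically closed. We prove the lower bound in $H_{2n}(\FF,\mathrm{sp})$, which contains the other two matrix algebras of degree $n$. Every element of this algebra is similar to a direct sum of two equal matrices, and so is its core. In particular, all the ranks $r_j$ are even.

\begin{proposition}\label{prop:symplectic}
If $m\ge3$ and $n>N_m$, there are $\lambda\ne0,1$ and $a\ne\lambda$ such that $A:=\Phi([a]\oplus\lambda I_{n-1})$ has length greater than $m$ in $H_{2n}(\FF,\mathrm{sp})$.
\end{proposition}

\begin{proof}
For $m\ge6$, take $\lambda=-1$ and apply Proposition~\ref{prop:fifteen}. For $m\le5$ there are two cases.

\emph{Case 1: $n\ge2^{m-1}-1$.} Fix $\lambda$, and suppose that $A$ has a word of length $m$. We show that $a$ lies in a finite set. Since $r_1=2n$, $r_m=2$ and the $r_j$ are even, the inequalities $r_j\le2r_{j+1}$ force $r_j=2^{m-j+1}$ for $j\ge2$. We prove by induction on $j\ge2$ that $\rank g_j(\widehat A_j)\le2$, and that the eigenvalues of $\widehat A_j$ lie in a finite set $\Sigma_j$ depending only on $j$ and $\lambda$.

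By Lemma~\ref{lem:two}(a), $\rank g_2(\widehat A_2)\le2r_2-2n\le2$, and the sum of the kernels of $S^2\pm S-2\lambda$ has codimension at most two. The eigenvalues of $S$ have even multiplicities. Hence part (b) of that lemma allows $\Sigma_2:=\Sigma$.

For the induction step, Lemma~\ref{lem:step}(a) gives $\widehat A_j\sim\Gamma:=\Gamma(T,D)$ with $T\sim\widehat A_{j+1}$. The matrix $g_{j+1}(T)$ is a block of $g_j(\Gamma)$, so its rank is at most two. Moreover, $\Gamma\sim\Gamma_0\oplus\Gamma_0$ with $\rank g_j(\Gamma_0)\le1$, so a monic cubic $f$ annihilates $\Gamma$. The upper left block of $f(\Gamma)$ is the sum of $-4\lambda DT$ and a polynomial in $T$. Hence $DT$ is a polynomial in $T$.

Let $y$ be an eigenvector of $T$ with eigenvalue $b\ne0$. Then $Dy=dy$ for some $d$, and $P(t)y=p(t)y$, where $p=(t-d)(t-\lambda-b)+4\lambda b$. The roots of $p$ lie in $\Sigma_j$, and $\phi p(b)=0$. This leaves finitely many possibilities for $b$ and completes the induction. Any $a\notin\Sigma_m\cup\{\lambda\}$ now has the required property.

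\emph{Case 2: $\ch\FF=3$, $m=5$ and $n=14$.} Take $\lambda=-1$ and $a=0$, and suppose that $A$ has a word of length five. As above, $r_5=2$, $r_4=4$ and $r_3=8$. By Lemma~\ref{lem:step}(a), $\widehat A_4\sim\Gamma(0,D)$, where $D=D+3\lambda$ is invertible. Thus $A_4$ is invertible, and $-1$ is an eigenvalue of $\widehat A_4$. Inequality \eqref{eq:four}, for matrices of order $28$, now gives $\nul(A_3+2)\ge4$. Write $\widehat A_3\sim\Gamma(T,D')$ with $T\sim\widehat A_4$. The corresponding $P$ has order four, so $P(-2)=0$. But $Ty=-y$ implies $P(-2)y=4y$, a contradiction.
\end{proof}

For the standard facts on $\mathcal A$ used next, see~\cite[Chapter~IX]{Jacobson}; for the conjugacy of idempotents, see also~\cite{Faulkner}.

\begin{proposition}\label{prop:albert}
We have $w(\mathcal A)\ge4$.
\end{proposition}

\begin{proof}
View $\mathcal A$ as the algebra of Hermitian $3\times3$ octonion matrices, and let $\chi$ denote the generic minimum polynomial. Fix $\lambda$, and suppose that $x:=\diag(a,\lambda,\lambda)$, with $a\ne\lambda$, equals $y\circ e_3$, where $y=e_1\circ e_2$ and the $e_i$ are idempotents. Apply an automorphism that makes $e_3$ diagonal. The adjoint of $x-\lambda$ is still zero, so its principal $2\times2$ minors vanish. Since $x$ has zero Peirce $0$-component with respect to $e_3$ and $\lambda^2\ne0$, at most one diagonal entry of $e_3$ is zero.

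If $e_3=1$, then $y=x$. Otherwise, let $e_3=\diag(1,1,0)$, and let $h$ be the characteristic polynomial of the upper left $2\times2$ block of $x$. This block has trace $2\lambda+a$, and $h(\lambda)=0$. Hence $h=(t-\lambda)(t-\lambda-a)$. In the formula for the cubic norm, $th-\chi_x$ is homogeneous quadratic in the entries $x_{13},x_{23}$, and these entries are doubled in $y$. With $d:=y_{33}$, it follows that
\[
\chi_y=(t-d)h-4(th-\chi_x)=(t-\lambda)p,\qquad p:=(t-d)(t-\lambda-a)+4\lambda a.
\]

In both cases $\lambda$ is a root of the minimal polynomial of $y$. By the Shirshov--Cohn theorem, the finite-dimensional algebra generated by $1,e_1,e_2$ is special, and hence embeds unitally in a matrix algebra. The element $e_1+e_2-1$ satisfies a cubic, so it has at most three distinct eigenvalues. By Lemma~\ref{lem:two}, all roots of $\chi_y$ therefore lie in $\Sigma$. So either $a\in\Sigma$, or $\phi p(a)=0$ for one of finitely many $p$. For all other $a\ne\lambda$, the nonscalar element $x$ has length at least four.
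\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=2$ this is~\cite[Theorem~3.2]{GT}. Let $n\ge3$. Proposition~\ref{prop:width} gives $w(M_n(\FF)^+)\le w(H_n(\FF))\le W(n)$, and \eqref{eq:compare} extends the upper bound to the other two families. Proposition~\ref{prop:symplectic}, with $m=W(n)-1$, gives a nonscalar diagonal matrix that needs at least $W(n)$ factors in $H_{2n}(\FF,\mathrm{sp})$, and hence also in the subalgebras $M_n(\FF)^+$ and $H_n(\FF)$. Since $W(3)=4$, Proposition~\ref{prop:albert} settles the last case.
\end{proof}

\section{Other ground fields}\label{sec:fields}

Let $\FF$ again be arbitrary. The lower bounds in Theorem~\ref{thm:fields} follow from Proposition~\ref{prop:fifteen}, applied to $\diag(0,-1,\ldots,-1)$ and to its image under $\Phi$. For the upper bounds we use a consequence of Proposition~\ref{prop:known}(d),(e) and the rational canonical form:
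\begin{equation}\label{eq:twelve}
\rho(A)\ge n/2\quad\Longrightarrow\quad\ell_{M_n(\FF)^+}(A)\le12.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fields}\textup{(a)}]
By \eqref{eq:compare}, it suffices to treat full matrices. Idempotent blocks and cyclic blocks of order at least two have length at most $7$. Both upper bounds are nondecreasing in $n$, so we may assume that $A=T^{[n]}$, where $T$ is cyclic of order $r<n$. We call an application of Lemma~\ref{lem:double} a \emph{doubling}.

The choice $D=-4\lambda$ has $D+3\lambda=-\lambda$ and $P(0)=-4\lambda^2$, so it produces an invertible core. As $\nul T\le1$, it can be repeated as long as the core has order less than $n/2$. An eigenspace of $\Gamma(T,D)$ has at most half the total dimension, so \eqref{eq:twelve} applies when the process stops. Therefore
\begin{equation}\label{eq:crude}
\ell(A)\le11+\ceil{\log_2(n/r)}.
\end{equation}

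Now let $m:=W(n+c)$ and $i:=m-17$, where $c$ will be chosen so large that $i\ge1$. If $n\le2^{i+6}r$, then \eqref{eq:crude} gives $\ell(A)\le m$. Assume that $n>2^{i+6}r$. Then $n$ is large enough for $i+5$ doublings, and $n<2^{m-1}$ gives $r<2^{10}$.

\emph{Step 1: after $i+5$ doublings the core can be made $B^{\oplus2^i}$, where $B$ has order $k:=32r$, does not have the eigenvalue $\lambda$, and has eigenspaces of dimension at most $k/2$ over $\overline\FF$.}
If $p$ is a monic quadratic with coefficients in a commutative matrix algebra, let $C_p$ be its block companion matrix. Formula \eqref{eq:Z} remains valid for such coefficients. It shows that, if $p(0)$ is invertible, one doubling leads from $C_p$ to two copies of $C_{\phi^{-1}p}$.

A doubling with $D=-4\lambda$ turns $T$ into such a matrix $C_p$. After two doublings the core is therefore a sum of two equal blocks. We may regard it as a matrix over $K$, where $K$ is the quadratic extension of $\FF$ if $\FF$ is finite, and $K=\FF$ otherwise. Two more doublings with $D=-4\lambda$ give a core $Y$ over $K$ with neither $0$ nor $\lambda$ as an eigenvalue. For the fifth doubling, take $D=s-\lambda-Y$ with $s\in K[Y]$. The new core is $C_p$, where $p=t^2-st+(\lambda+Y)s-(\lambda-Y)^2$, and induction gives
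\[
(\phi^{-j}p)(0)=(Y+(j+1)\lambda)s-(\lambda-Y)^2-j(j+2)\lambda^2.
\]
We need these elements, for $0\le j<i$, and $s+2\lambda-Y$ to be invertible. If the coefficient of $s$ vanishes in a residue field of $K[Y]$, the remaining term there is $-2(j+1)(j+2)\lambda^2$. This is nonzero because the image of $Y$ is neither $0$ nor $\lambda$. So each condition excludes at most one value of $s$ in each residue field. If $K$ is finite, there are at most $1+\ch\FF<|K|$ distinct conditions. The Chinese remainder theorem provides a suitable $s$. After $i$ further doublings we obtain $2^i$ copies of $B:=C_{\phi^{-i}p}$, viewed over $\FF$. It has the stated properties, since $(\phi^{-i}p)(\lambda)=(\phi^{-(i-1)}p)(0)$.

\emph{Step 2: descent.} For $0\le v\le(N_{12}-1)k$, Theorem~\ref{thm:upper} gives a word of length $12$ for $B\oplus\lambda I_v$ over $\overline\FF$. Its factors solve a system of polynomial equations over $\FF$ whose degrees and number of unknowns are absolutely bounded. By quantifier elimination and compactness, such a system has a solution in an extension of absolutely bounded degree. Let $d$ be a common multiple of all the possible degrees. Restriction of scalars shows that $(B\oplus\lambda I_v)^{\oplus d}$ has length at most $12$ over $\FF$.

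Take $c\ge64dN_{12}$. Then $n\le N_m-c\le32N_{12}(2^i-2d)$. Divide the $2^i$ copies of $B$ into $u$ groups of $d$ copies and a remainder of between $d$ and $2d-1$ copies. We have $n\le udkN_{12}$. Hence all but at most $d-1$ of the $n-2^ik$ scalar blocks $[\lambda]$ can be assigned to the groups, in multiples of $d$ and within the above range. Attach the remaining scalar blocks to distinct copies of $B$ in the remainder, where \eqref{eq:twelve} applies. The whole matrix has length at most $12$, so $\ell(A)\le i+5+12=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}\textup{(b)}]
We work up to orthogonal similarity, and call the passage to a predecessor a \emph{step}. Since $w(H_n(\FF))\le4n-4$~\cite[Theorem~5.4]{GT}, we may assume that $n\ge18$.

Let $T\in H_k(\FF)$, and suppose that the form $x^\top Tx$ vanishes on a subspace $U$ of dimension $q$ which is nondegenerate for $x^\top y$. Write $T$ in the form \eqref{eq:pred} relative to $U^\perp\oplus U$, and put $D:=z-4B^\top(z-M)^{-1}B$. The $z$-eigenspace of the predecessor has a basis with Gram matrix $I_q+4B^\top(z-M)^{-2}B$. For all but finitely many $z$, the predecessor therefore has an orthogonal summand $zI_q$.

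If $k\ge3$, at most one step produces a scalar summand of order at least $k/13$. Indeed, choose $U$ maximal, and suppose that $q<k/13$. The space $(U+TU)^\perp$ has codimension at most $q$ in $U^\perp$, so it contains a nondegenerate subspace of dimension at least $k-3q>2$. By maximality and Proposition~\ref{prop:known}(c), the compression of $T$ to this subspace is a scalar $z$. Hence $\rank(T-z)\le6q$, and $\ker(T-z)$ contains a nondegenerate subspace of dimension at least $k-12q>k/13$.

Now start with a nonscalar $A\in H_n(\FF)$. By Proposition~\ref{prop:known}(c), at most two steps split off a nonscalar diagonal summand. A bounded number of further steps lead to $\Delta\oplus T$, where $\Delta$ is diagonal and nonscalar, and $T$ has order $r\le n/9$.

In one step, a zero entry of $\Delta$ can be replaced by any scalar. Two distinct nonzero entries $a,b$ can be replaced by any distinct $a',b'$ satisfying $(a+b-a')(a+b-b')=4ab$; to see this, take $M=a+b$ and $B=C=\sqrt{-ab}$ in \eqref{eq:pred}. As $\FF$ is infinite, $a'$ and $b'$ can be chosen nonzero and different from all other entries. Pairing such new entries with old ones doubles their number. After at most $1+\ceil{\log_2n}$ steps, all entries of $\Delta$ are thus distinct and nonzero. All but at most two of them can be grouped into pairs with nonzero sum, and the choice $a'=0$ then creates at least $4n/9-1\ge n/3\ge3r$ zero entries.

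The matrix $T\oplus0_{3r}$ has the predecessor $Y\oplus Y$, where $Y:=T\oplus0_r$. The map $X\mapsto X\oplus X^\top$ embeds $M_{2r}(\FF)^+$ into the self-adjoint operators for the form $\left[\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right]$, an algebra isomorphic to $H_{4r}(\FF)$. The orthogonal subspaces $\{(x,x)\}$ and $\{(x,-x)\}$ show that the image of $Y$ is orthogonally similar to $Y\oplus Y$. By \eqref{eq:twelve}, $T\oplus0_{3r}$ has length at most $13$. Hence so does the sum of $T$ and all the zero entries, which has order at least $n/3$. The complementary block is diagonal, so Proposition~\ref{prop:known}(e) bounds the length of the whole matrix by $23$. We have taken $\log_2n+O(1)$ steps, and the result follows.
\end{proof}

\end{document}
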